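\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Op}{\operatorname{Op}}

\title{Counting Burnside keis by orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Why does the free commutative kei on four generators, $\bar Q(4,3)$, have
exactly $81$ elements? Known proofs use the reduction of long words, a
computer, or the theory of commutative Moufang loops. We give a short proof
from the axioms, in which the kei is covered by three copies of one orbit of
a group with at most $27$ elements. A similar count, together with a model
over the Gaussian integers, shows that $\bar Q(3,4)$ has order $96$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{kei}, in the terminology of M.~Takasaki \cite{Tak}, is a nonempty set
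$Q$ with an operation $*$ such that, for all $x,y,w\in Q$,
\begin{enumerate}
\item[(i)] $x*x=x$,
\item[(ii)] $(x*y)*y=x$,
\item[(iii)] $(x*y)*w=(x*w)*(y*w)$.
\end{enumerate}
Products without parentheses are read from left to right. The \emph{Burnside
kei} $\bar Q(k,n)$ is the free object on $k$ generators among keis obeying
the law
\[
r_n:\quad x=\ldots*x*y*x*y\qquad(n\text{ alternating letters}).
\]
M.~Niebrzydowski and J.~H.~Przytycki \cite{N-P} studied this law because it
turns the kei of a link \cite{Joy} into an invariant of $n$-moves. They posed
the following problem.

\begin{problem}
Decide when $\bar Q(k,n)$ is finite, and find its order.
\end{problem}

Their main theorem is that $|\bar Q(4,3)|=81$. We prove it anew in
Sections~\ref{example}--\ref{count}, without using any outside result.
Section~\ref{four}, which is independent, does the same for their second
count, $|\bar Q(3,4)|=96$.

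Maps act on the right, and are applied before $*$. The axioms say that the
\emph{operator} $f_x\colon y\mapsto y*x$ is an automorphism which fixes $x$
and has square $1$. For every automorphism $g$ we have
\begin{equation}\label{conj}
g^{-1}f_xg=f_{xg}.
\end{equation}
Suppose that $S$ generates $Q$, and let $G=\langle f_x: x\in S\rangle$. By
\eqref{conj}, the union of the $G$-orbits of elements of $S$ is a subkei.
So these orbits cover $Q$, and $G$ is the group $\Op(Q)$ generated by all
operators.

\section{The commutative case}

The law $r_3$ says that $x*y=y*x$. Under it, distributivity holds on both
sides and $x*(x*y)=y$.

\subsection{An example}\label{example}
The following kei is classical. It corresponds to the loop of H.~Zassenhaus,
published by G.~Bol \cite{Bol}, and to the triple system of M.~Hall
\cite{Hal}; see also \cite[3.1]{H-K-N}. For $x,y\in Z_3^3$ put
\[
x*y=-x-y,\qquad [x,y]=x_2y_3-x_3y_2,\qquad \phi(x,y)=(x_1-y_1)[x,y],
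\]
and give $M=Z_3^3\times Z_3$ the operation
\[
(x,\alpha)*(y,\beta)=(x*y,\ -\alpha-\beta+\phi(x,y)).
\]

\begin{lemma}\label{model}
$M$ is a commutative kei generated by four elements.
\end{lemma}

\begin{proof}
Commutativity, (i) and (ii) follow from $\phi(x,y)=\phi(y,x)$, $\phi(x,x)=0$
and $\phi(x*y,y)=\phi(x,y)$. Axiom (iii) amounts to
\[
\phi(x*y,w)-\phi(x,y)=\phi(x*w,y*w)-\phi(x,w)-\phi(y,w).
\]
Since $[x*w,y*w]=[x,y]+[x,w]-[y,w]$, both sides are equal to
\[
(y_1-x_1)[x,y]+(x_1+y_1+w_1)([x,w]+[y,w]).
\]

Let $S$ be the subkei generated by $a=(e_1,0)$, $b=(e_2,0)$, $c=(e_3,0)$ and
$d=(0,0)$, where $e_1,e_2,e_3$ is the standard basis. It projects onto
$Z_3^3$, because $x*y*0=x+y$. With $e=(1,1,1)$ we have
\[
(a*b)*(c*d)=(e,-1),\qquad (a*c)*(b*d)=(e,1),
\]
and the product of these is $(e,0)$. Thus $S$ contains the whole fibre over
$e$. Multiplying this fibre by an element of $S$ over $e*x$ gives the whole
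fibre over any $x$. Hence $S=M$.
\end{proof}

\subsection{Some properties of operators}
Let $Q$ be a commutative kei. We call a product $f_uf_v$ of two operators a
\emph{shift}. By \eqref{conj}, a conjugate of a shift is a shift. Also,
$f_{v*u}=f_{u*v}$ reads
\begin{equation}\label{braid}
f_uf_vf_u=f_vf_uf_v,
\end{equation}
so every shift has cube $1$. Fix $a,b,c\in Q$ and put
\[
s=f_af_b,\qquad t=f_bf_c,\qquad z=s^{-1}t^{-1}st,\qquad H=\langle s,t\rangle.
\]
The first half of the next lemma is Burnside's calculation for groups of
exponent $3$ with two generators \cite{Bu}.

\begin{lemma}\label{group}
The element $z$ is central in $H$, and every element of $H$ has the form
$s^it^jz^k$ with $i,j,k\in Z_3$. If $(i,j)\ne(0,0)$, then $s^it^jz^k$ is a
shift.
\end{lemma}

\begin{proof}
Each $s^it^j$ is a shift, since $s^if_b\in\{f_b,f_a,f_{a*b}\}$ and
$f_bt^j\in\{f_b,f_c,f_{c*b}\}$. In particular
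$s^3=t^3=(st)^3=(st^{-1})^3=1$, and so
\[
t^{-1}(sts)=t^{-2}s^{-1}t^{-1}=ts^{-1}t^{2}=(st^{-1}s)t.
\]
Thus $s$ commutes with $t^{-1}st=sz$, and hence with $z$. The four relations
remain true when $s$ and $t$ are exchanged, so $t$ commutes with $z$ too.
Cubing $t^{-1}st=sz$ gives $z^3=1$, and $st=tsz$ gives the stated form.
Finally, conjugating $s^it^j$ by $t$ or by $s^{-1}$ multiplies it by $z^i$ or
by $z^j$, respectively. So for $(i,j)\neq(0,0)$ every $s^it^jz^k$ is conjugate
to the shift $s^it^j$.
\end{proof}

\begin{lemma}\label{invert}
For all $x\in Q$ and $g\in H$ we have $x*xg=xg^{-1}$.
\end{lemma}

\begin{proof}
If $g=f_uf_v$ is a shift, then
\[
x*xg=x*((x*u)*v)=u*(x*v)=(x*v)*u=xg^{-1}.
\]
Taking $g=s$ and $x=ys$, we see that $y=ys*ys^{-1}$ for all $y\in Q$.

By Lemma~\ref{group}, it remains to treat $g=z^k$. Then $g$ is central, and
$gs$ and $gs^{-1}$ are shifts. Writing $xg=xgs*xgs^{-1}$, we obtain
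\[
x*xg=(x*xgs)*(x*xgs^{-1})=xg^{-1}s^{-1}*xg^{-1}s=xg^{-1}.\qedhere
\]
\end{proof}

\subsection{$\bar Q(4,3)$ is a kei of order $81$}\label{count}
In the language of keis, the order was found by computer, by T.~Ohtsuki and by
Niebrzydowski, and then established by hand in \cite[Theorem~6]{N-P}. Older
forms of the result are discussed after the proof.

\begin{theorem}\label{main}
The kei $\bar Q(4,3)$ is isomorphic to $M$. In particular, its order is $81$.
\end{theorem}

\begin{proof}
Let $a,b,c,d$ generate $Q=\bar Q(4,3)$, let $H$ be as above, and put
\[
A=dH,\qquad B=Af_b,\qquad C=Bf_d.
\]
By Lemma~\ref{group}, each of these sets has at most $27$ elements. By
Lemma~\ref{invert}, $Af_d=A$. So $f_d$ preserves $A$ and exchanges $B$ with
$C$.

Let $x\in\{a,b,c\}$. Since $f_xf_b\in H$, we have $Af_x=B$, and \eqref{braid}
gives
\[
Cf_x=Af_xf_df_x=Af_df_xf_d=Af_xf_d=C.
\]
So $f_x$ preserves $C$ and exchanges $A$ with $B$.

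Hence $A\cup B\cup C$ is invariant under $\Op(Q)$. It contains $d$, and
therefore every element $y=d*(d*y)$ of $Q$. Thus $|Q|\le81$. By
Lemma~\ref{model}, $Q$ maps onto $M$, which has $81$ elements.
\end{proof}

\noindent\textbf{Remark (other approaches).}
In \cite{N-P} the upper bound comes from nine word identities and a count of
the remaining words. The first identity is Lemma~\ref{invert} for shifts. The
ninth and hardest is Lemma~\ref{invert} for $z=(f_bf_af_c)^2$; it is obtained
there by reducing a word of sixteen letters. The lower bound in \cite{N-P}
uses a calculation in the Burnside group $B(4,3)$, and the fact that finite
commutative keis have order a power of $3$.

Commutative keis are also known as distributive Steiner quasigroups, or Hall
triple systems. With a base point they are equivalent to commutative Moufang
loops of exponent $3$; see \cite{Sta}. Theorem~\ref{main} then becomes the
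classical fact that the free such loop on three generators has order $3^4$;
see \cite{G-S}. That route needs the passage to loops and the centrality of
associators in a loop on three generators. The latter is a case of the
Bruck--Slaby theorem, which rests on Moufang's theorem and the calculus of
associators \cite[Chapters VII, VIII]{Br}.

Studying these systems through their involutions goes back to Hall
\cite{Hal}, and the group $H$ is familiar from that theory. The simplification
offered here consists of the last line of the proof of Lemma~\ref{invert} and
the covering by $A$, $B$, $C$. We know of no earlier source for this argument,
although we have not compared it with the original text of \cite{Hal}.

\subsection{Finite commutative keis}
The classical fact about powers of $3$ (\cite{Br}, \cite[Theorem~5]{N-P}) was
not needed above, and it can now be deduced. Only here do we quote an outside
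result, the Baer--Suzuki theorem \cite{A-L}: if any two conjugates of an
element of a finite group generate a $p$-group, then that element lies in the
largest normal $p$-subgroup. This use of the theorem is a standard one.

\begin{corollary}
If $Q$ is a finite commutative kei, then $|Q|=3^m$ for some $m$.
\end{corollary}

\begin{proof}
The shifts of $M$ have the form $(x,\alpha)\mapsto(x+v,\alpha+\psi(x))$, and
all maps of this form make up a $3$-group. By Theorem~\ref{main}, the shifts
of any commutative kei on four generators therefore generate a $3$-group.

Let $K$ be generated by two shifts $f_af_b$, $f_cf_d$ of $Q$. It acts as a
$3$-group on the subkei generated by $a,b,c,d$, and the kernel of this action
is central by \eqref{conj}. So $K$ is nilpotent, and since its generators have
cube $1$, it is a $3$-group. By the Baer--Suzuki theorem, all shifts of $Q$
lie in one $3$-group. This group is transitive on $Q$, because
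$y=xf_xf_{x*y}$.
\end{proof}

\section{$\bar Q(3,4)$ is a kei of order $96$}\label{four}

In \cite{N-P} the upper bound is read from a Cayley diagram, for which sixteen
relations are verified, and the lower bound is a computation in GAP. We use an
orbit count and an explicit model instead.

Put $\pi=1+i$. Call a Gaussian integer \emph{even} if $\pi$ divides it, and
\emph{odd} otherwise. On the module
$\mathbb Z[i]\oplus\mathbb Z[i]\oplus\mathbb Z[i]/(4\pi)$ take the Hermitian
form $\langle x,y\rangle=x_1\overline{y_1}+x_2\overline{y_2}$. Let $X$ be the
set of vectors with $\langle x,x\rangle=2$ and $x_1+x_3$ odd, taken up to
multiplication by the units $\pm1,\pm i$. Its elements have the unique
representatives
\[
(\pi,0,m),\quad(0,\pi,m),\quad(1,\epsilon,n)
\qquad(m\text{ odd},\ n\text{ even},\ \epsilon\text{ a unit}).
\]
The first two coordinates, which we call the \emph{type}, take six values.
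Each type has $16$ elements, so $|X|=96$. We define
\[
x*y=x-\langle x,y\rangle y.
\]
This is the usual formula for a reflection. The types are the roots of the
complex reflection group $G(4,2,2)$, and the construction is modelled on its
crystallographic extensions \cite{Pop}.

\begin{theorem}\label{second}
The kei $\bar Q(3,4)$ is isomorphic to $X$. In particular, its order is $96$.
\end{theorem}

The theorem follows from the next two lemmas.

\begin{lemma}
$\bar Q(3,4)$ has at most $96$ elements.
\end{lemma}

\begin{proof}
The law $r_4$ says that $f_x$ fixes $x*y$. By \eqref{conj}, $f_x$ then
commutes with $f_yf_xf_y$, that is, $(f_xf_y)^4=1$. Let $a,b,c$ be the
generators. By symmetry, it suffices to show that the orbit of $a$ has at most
$32$ elements.

Put $r=f_bf_c$ and $a_k=ar^k$ for $k\in Z_4$. Let $E$ be the subkei generated
by the $a_k$. Since $Er=E$, we may put $E'=Ef_b=Ef_c$. The word $r^kf_b$ is a
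palindrome of odd length in $f_b,f_c$, so it equals some $f_y$. Hence $f_a$
fixes each generator $a_kf_b=a*y$ of $E'$, and is the identity on $E'$. Thus
$E\cup E'$ is invariant under $f_a,f_b,f_c$, and we need only show that
$|E|\le16$.

As $f_bf_af_b$ is the identity on $E$, the map
$f_{b*a}f_c=f_a(f_bf_af_b)r$ agrees there with $f_ar$. So $(f_ar)^4=1$ on $E$.
If $g_k$ is the restriction of $f_{a_k}=r^{-k}f_ar^k$ to $E$, this reads
$g_0g_3g_2g_1=1$. Therefore
\[
g_1g_0g_3=g_2=g_3g_0g_1,
\]
and $u=g_0g_1$ commutes with $v=g_0g_3$. The group $\Op(E)$ is generated by
$g_0,u,v$, and conjugation by $g_0$ inverts $u$ and $v$. Moreover $ag_0=a$,
and $au^2=av^2=a$ by $r_4$. So the $\Op(E)$-orbit of $a$ is
$\{a,au,av,auv\}$. Its images under the powers of $r$ are the orbits of the
$a_k$, which cover $E$. Hence $|E|\le16$.
\end{proof}

\begin{lemma}
$X$ is a kei which satisfies $r_4$ and is generated by three elements.
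\end{lemma}

\begin{proof}
For representatives of different types, $|\langle x,y\rangle|^2$ is $0$ or
$2$. For the same type, $\langle x,y\rangle=2$. So $\langle x,y\rangle$ is
always even, and $*$ preserves the parity condition. The map $x\mapsto x*y$ is
a linear isometry with square $1$. It sends $y$ to $-y$, and is unchanged when
$y$ is multiplied by a unit. Since linear isometries preserve $*$, it follows
that $X$ is a kei.

We check $r_4$. If $\langle x,y\rangle=0$, then $x*y=x$. If
$|\langle x,y\rangle|^2=2$, then $\langle x*y,x\rangle=0$. In both cases
$x*y*x=x*y$. Within one type, the operation on last coordinates is
$m*n=2n-m$. Then $m*n*m*n=m+4(n-m)=m$, because $n-m$ is even.

Let $S$ be the subkei generated by $a=(\pi,0,1)$, $b=(1,-1,0)$ and
$c=(1,-i,0)$. We have
\[
x*b=(x_2,x_1,x_3),\qquad x*c=(-ix_2,ix_1,x_3).
\]
So $(\pi,0,m)*b*c=(\pi,0,im)$ in $X$, and $S$ contains $(\pi,0,m)$ for every
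unit $m$. The units represent all four odd classes modulo $2\pi$, and within
this type
\[
m*1*i=m+2i\pi,\qquad m*1*(-i)=m-2\pi.
\]
Hence $S$ contains every $(\pi,0,m)$, and so every $(0,\pi,m)$. It also
contains the four elements $(1,\epsilon,0)$, namely $b$, $c$, $b*c$ and $c*b$.
Finally,
\[
(1,\epsilon,n)*(\pi,0,m)=(1,-\epsilon,(1-i)m-n).
\]
Starting from $n=0$ and applying this once or twice, we reach the last
coordinates $(1-i)m$ and $(1-i)(m'-m)$, for all odd $m,m'$ and in each type
$(1,\epsilon)$. These are all the even classes, so $S=X$.
\end{proof}

\end{document}
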